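\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\D}{\mathcal D}
\newcommand{\Sq}{\mathcal S}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbf P}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[On the sign of eigenfunctions]{On the sign of eigenfunctions in rectangles and on the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Donnelly and C.~Fefferman (1988) showed that, on an analytic manifold, the sets where a Laplace eigenfunction is positive and negative have comparable volumes. The symmetry conjecture predicts that their ratio tends to one. It is known to hold on the square torus, and hence for the Neumann problem in the square.

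We show that it is false for the Dirichlet problem in the square, and we determine all rectangles for which it is true. We also find the scale at which symmetry sets in on the square torus. For almost every eigenvalue $n$, every eigenfunction is asymptotically balanced in every disc of radius at least $(\log n)^{\psi(n)}/\sqrt n$, provided that $\psi(n)\to\infty$. No bounded exponent is sufficient.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the areas of the two sets on which a real eigenfunction $u$ of the Laplacian is positive and negative. Their imbalance in a set $\omega$ is measured by the \emph{defect}
\[
\D(u;\omega)=\frac1{|\omega|}\int_\omega \sgn u\,.
\]
On a closed analytic manifold the two volumes are comparable~\cite{DF}, and on any closed manifold so are the $L^p$ norms of the positive and negative parts of $u$~\cite{JN}. The \emph{symmetry conjecture}, see~\cite{MT1}, says that the defect of the whole manifold tends to zero as the eigenvalue tends to infinity. We use the same name for the corresponding statement in a planar domain.

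Mart\'inez and Torres de Lizaur~\cite{MT1} disproved the conjecture on higher dimensional tori. They also showed that on $\T^2=(\mathbb R/2\pi\mathbb Z)^2$ every non-constant eigenfunction has defect exactly zero. By even reflection, this settles the Neumann problem in the square $Q=(0,\pi)^2$. For the Dirichlet problem the reflection is odd and their argument gives no information. Our first two results answer the question in this case.

\begin{thm}\label{thm:square}
There are infinitely many pairs of positive integers with $a^2+b^2=(2a+1)^2+1$. The corresponding Dirichlet eigenfunctions of the square,
\[
u(x,y)=\sin(ax)\sin(by)+\sin\bigl((2a+1)x\bigr)\sin y\,,
\]
satisfy $\lim_{a\to\infty}\D(u;\omega)>0$ for every non-empty open set $\omega\subset Q$.
\end{thm}

\begin{thm}\label{thm:rect}
The symmetry conjecture holds for the Dirichlet Laplacian in $(0,\pi)\times(0,\pi/\alpha)$ if and only if $\alpha^2$ is irrational.
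\end{thm}

The eigenvalues in Theorem~\ref{thm:square}, namely $10$, $2210$, $434282,\dots$, are rare. One may therefore ask what happens for typical eigenvalues, and down to which scale. Let $\Sq$ be the set of positive eigenvalues of $\T^2$, that is, of positive sums of two squares. All densities below are relative to $\Sq$. For $n\in\Sq$, $n\ge3$, put
\[
\mathcal B(n,A)=\sup_{u,B}|\D(u;B)|\,,
\]
where $u$ runs over all real eigenfunctions with eigenvalue $n$, and $B\subset\mathbb R^2$ over all discs of radius at least $(\log n)^A/\sqrt n$.

\begin{thm}\label{thm:torus}\leavevmode
\begin{enumerate}[\rm(a)]
\item For every $\epsilon>0$ there is an $A$ such that $\{n:\mathcal B(n,A)>\epsilon\}$ has upper density at most $\epsilon$.
\item For every $A>0$ there is a $c>0$ such that $\{n:\mathcal B(n,A)\ge c\}$ has positive lower density.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\psi$ be positive and non-decreasing. Then $\mathcal B(n,\psi(n))\to0$ along a set of density one if and only if $\psi(n)\to\infty$. In particular, the symmetry conjecture for the Dirichlet problem in the square becomes true once a set of eigenvalues of density zero is removed.
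\end{cor}

The closest earlier work is by Kurlberg, Wigman and Yesha~\cite{KWY}. Using the de-randomization method of Bourgain~\cite{Bo}, they proved that for almost all $n$ the defect of a \emph{flat} eigenfunction (one with evenly spread Fourier coefficients) is small in \emph{most} discs much larger than the wavelength $n^{-1/2}$. Theorem~\ref{thm:torus} removes both restrictions and identifies the scale at which this is possible. They also constructed eigenfunctions with large defect in shrinking discs by imitating the hexagonal torus, where three frequencies of equal length add up to zero. That idea underlies Theorem~\ref{thm:square}. What we add is a choice of frequencies that respects the boundary condition and makes the bias keep one sign in the whole square.

For the $L^2$ mass, Granville and Wigman~\cite{GW} showed that a fixed power of $\log n$ suffices for all eigenfunctions and all discs, for almost all $n$. By Theorem~\ref{thm:torus}(b), the sign behaves differently. For the balance of random eigenfunctions at small scales we refer to~\cite{KWY,MW}.

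Section~\ref{sec:spectrum} collects what we need about the eigenspaces. In Section~\ref{sec:failure} we prove Theorems~\ref{thm:square} and~\ref{thm:rect}, by passing to a model function of two angles. In Section~\ref{sec:most} we prove Theorem~\ref{thm:torus}(a) by the method of moments, using an inequality of Nazarov to control the set where $u$ is small. Part~(b) is proved in Section~\ref{sec:optimal}, where we find an odd number of frequencies that nearly cancel. The arithmetic needed for part~(a) is postponed to Section~\ref{sec:sums}.

\begin{remark}
Our methods rely on the lattice and do not decide the conjecture on the round sphere $\mathbb S^2$. There it is known for the standard basis of spherical harmonics~\cite{MT2}, while its $L^p$ analogue fails for large $p$~\cite{BV}.
\end{remark}

\section{Eigenspaces of rectangles and of the torus}\label{sec:spectrum}

We map $(0,\pi)\times(0,\pi/\alpha)$ onto $Q$ by stretching the second variable, which does not change the defect. The Dirichlet eigenspace with eigenvalue $\lambda$ is then spanned by the functions $\sin(ax)\sin(by)$ with $a,b\geq1$ and $a^2+\alpha^2b^2=\lambda$. We need the following multiple eigenvalues.

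\begin{lemma}\label{lem:pell}
Let $\alpha^2\in\mathbb Q$, let $k\ge1$ be an integer, and put $j=2k-1$. Assume that $D=(4k^2-1)\alpha^2$ is not the square of a rational number, and put $\sigma=\sgn(\sqrt D-j)$. Then
\begin{equation}\label{eq:pell}
a^2+\alpha^2b^2=(2ka+\sigma j)^2+\alpha^2
\end{equation}
has a sequence of integer solutions with $a,b\to+\infty$.
\end{lemma}

\begin{proof}
Put $N=4k^2-1$ and $z=Na+2kj$. The equation $a^2+\alpha^2b^2=(2ka+j)^2+\alpha^2$ is equivalent to
\[
z^2-Db^2=j^2-D\,.
\]
It has the solution $a=-1$, $b=1$, for which $z=-j$.

Write $\alpha^2=e/f$ with positive integers $e,f$. Since $Nef=Df^2$ is not a square, Pell's equation $r^2-Nef\,t^2=1$ has a solution in positive integers. After squaring $r+ft\sqrt D$ we may assume that $r\equiv1 \pmod N$. Multiplication of $z+b\sqrt D$ by $r+ft\sqrt D$ sends $(z,b)$ to $(rz+Net\,b,\ ftz+rb)$. It preserves both $z^2-Db^2$ and the class of $z$ modulo $N$. Thus
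\[
z_\nu+b_\nu\sqrt D=(\sqrt D-j)(r+ft\sqrt D)^\nu,\quad \nu\ge1\,,
\]
gives integer solutions $(a_\nu,b_\nu)$. As $z_\nu-b_\nu\sqrt D\to0$, both $\sigma a_\nu$ and $\sigma b_\nu$ tend to $+\infty$, and the pair $(\sigma a_\nu,\sigma b_\nu)$ solves~\eqref{eq:pell}.
\end{proof}

On $\T^2$ we use the normalized measure $\mathfrak m$, and we identify $\mathbb Z^2$ with $\mathbb Z[i]$. The eigenfunctions with eigenvalue $n$ are the linear combinations of $e^{i\xi\cdot x}$ with $\xi$ in
\[
E_n=\{\xi\in\mathbb Z[i]:|\xi|^2=n\}\,.
\]

\begin{lemma}[\cite{MT1}]\label{lem:flip}
Every real eigenfunction $u$ with eigenvalue $n\in\Sq$ satisfies $\int_{\T^2}\sgn u\,d\mathfrak m=0$.
\end{lemma}

\begin{proof}
Write $n=4^\nu n'$ with $4\nmid n'$, so that $E_n=2^\nu E_{n'}$. If $n'$ is odd, exactly one coordinate of each point of $E_{n'}$ is odd, and we put $\tau=2^{-\nu}(\pi,\pi)$. If $n'$ is even, both coordinates are odd, and we put $\tau=2^{-\nu}(\pi,0)$. In each case $u(x+\tau)=-u(x)$.
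\end{proof}

We will use Nazarov's uniform version of a theorem of Zygmund on lacunary series.

\begin{prop}[{\cite[Chapter~3]{Na}}]\label{prop:naz}
For $R\ge1$ and $0<\epsilon<1$ there is a constant $C(R,\epsilon)$ with the following property. Let $\Lambda\subset\mathbb Z$ be such that each non-zero integer is a difference of two elements of $\Lambda$ in at most $R$ ways. Then
\[
\int_{\mathbb R/2\pi\mathbb Z}|f|^2\le C(R,\epsilon)\int_F|f|^2
\]
for all trigonometric polynomials $f$ with spectrum in $\Lambda$ and all sets $F$ of normalized measure at least $\epsilon$.
\end{prop}

\begin{lemma}\label{lem:small}
For every $\epsilon>0$ there is a $\delta>0$ such that every eigenfunction $u$ on $\T^2$ with $\|u\|_2=1$ satisfies $\mathfrak m\{|u|\le\delta\}\le\epsilon$.
\end{lemma}

\begin{proof}
Let $n$ be the eigenvalue and take an integer $M>4\sqrt n$. The map $\xi\mapsto\xi_1+M\xi_2$ is injective on $E_n-E_n$. A non-zero vector is a difference of two points of a circle in at most two ways. Hence, for each $x$, the function $t\mapsto u(x+t(1,M))$ has mean square one and satisfies the hypothesis of Proposition~\ref{prop:naz} with $R=2$. If $C(2,\epsilon)\delta^2<1$, the set where its modulus is at most $\delta$ has normalized measure less than $\epsilon$. It remains to integrate over $x$.
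\end{proof}

\section{Failure of symmetry}\label{sec:failure}

\subsection{The model function}
We write $\langle\,\cdot\,\rangle$ for the mean over $\theta,\theta'\in\mathbb R/2\pi\mathbb Z$, and define
\[
F_k(s,\phi)=\bigl\langle\sgn\bigl(\sin\theta\sin\theta'+s\sin(2k\theta+\phi)\bigr)\bigr\rangle\,.
\]
Averaging first over $\theta'$ gives
\begin{equation}\label{eq:Fg}
F_k(s,\phi)=\Bigl\langle G\Bigl(\frac{s\sin(2k\theta+\phi)}{|\sin\theta|}\Bigr)\Bigr\rangle\,,
\end{equation}
where $G(r)=\frac2\pi\arcsin r$ for $|r|\le1$, and $G(r)=\sgn r$ for $|r|>1$.

\begin{lemma}\label{lem:limit}
Fix integers $k\ge1$ and $\ell$, and $t\in\mathbb R$. Let
\[
u_{a,b}(x,y)=\sin(ax)\sin(by)+t\sin\bigl((2ka+\ell)x\bigr)\sin y\,.
\]
Then, for every measurable $\omega\subset Q$,
\[
\lim_{a,b\to\infty}\int_\omega\sgn u_{a,b}=\int_\omega F_k(t\sin y,\ell x)\,dx\,dy\,.
\]
\end{lemma}

\begin{proof}
By the Riemann--Lebesgue lemma, the image of the Lebesgue measure on $\omega$ under $(x,y)\mapsto(x,y,ax,by)\in\overline Q\times\T^2$ converges weakly to its product with $\mathfrak m$. The function
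\[
\sgn\bigl(\sin\theta\sin\theta'+t\sin y\,\sin(2k\theta+\ell x)\bigr)
\]
of $(x,y,\theta,\theta')$ is bounded. It is continuous outside the zero set of a non-trivial analytic function, which is a null set. So its integrals converge.
\end{proof}

\subsection{Reflection trick}

\begin{lemma}\label{lem:positive}
If $s>0$ and $0<\phi<\pi$, then $F_1(s,\phi)>0$.
\end{lemma}

\begin{proof}
Put $S=\sin(2\theta+\phi)$. The reflection $\theta\mapsto-\theta-\phi$ changes $S$ into $-S$ and $|\sin\theta|$ into $|\sin(\theta+\phi)|$. Since $G$ is odd, \eqref{eq:Fg} gives
\[
2F_1(s,\phi)=\Bigl\langle G\Bigl(\frac{sS}{|\sin\theta|}\Bigr)-G\Bigl(\frac{sS}{|\sin(\theta+\phi)|}\Bigr)\Bigr\rangle\,.
\]
By the identity
\[
\sin^2(\theta+\phi)-\sin^2\theta=S\sin\phi\,,
\]
the first argument of $G$ is larger than the second, both when $S>0$ and when $S<0$. The integrand is therefore non-negative. For $\theta\neq-\phi/2$ close to $-\phi/2$, both arguments lie in $(-1,1)$, where $G$ is strictly increasing, and the integrand is positive.
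\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Lemma~\ref{lem:pell} with $\alpha=k=1$ has $D=3$ and $\sigma=1$, and provides the pairs $(a,b)$. By Lemma~\ref{lem:limit}, $\D(u;\omega)$ converges to the mean of $F_1(\sin y,x)$ over $\omega$. This is positive by Lemma~\ref{lem:positive}.
\end{proof}

\begin{remark}
The third moment of $\sin\theta\sin\theta'+s\sin(2\theta+\phi)$ is $-\frac38s\sin\phi$. Thus $\int_Qu^3\to-\frac32$ for the same bounded sequence, and the ratio $\|u_+\|_3/\|u_-\|_3$ studied in~\cite{JN} does not tend to one either.
\end{remark}

\subsection{Remaining rectangles}
If $3\alpha^2$ is a rational square, Lemma~\ref{lem:pell} does not apply with $k=1$. To treat other values of $k$ we take the amplitude $t$ small.

\begin{lemma}\label{lem:log}
For fixed $k$, and uniformly for $0<s\le\frac12$ and $\phi\in\mathbb R$,
\[
F_k(s,\phi)=\frac4{\pi^2}\,s\log(1/s)\sin\phi+\mathcal O(s)\,.
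\]
\end{lemma}

\begin{proof}
In~\eqref{eq:Fg} we may average over $|\theta|\le\pi/2$. The interval $|\theta|\le\pi s$ contributes $\mathcal O(s)$. Outside it, the argument $r$ of $G$ satisfies $|r|\le\pi s/(2|\theta|)\le\frac12$, and
\[
G(r)=\frac2\pi r+\mathcal O(|r|^3)=\frac{2s\sin\phi}{\pi|\theta|}+\mathcal O\bigl(s+s^3|\theta|^{-3}\bigr)\,.
\]
Integration gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
If $\alpha^2$ is irrational, the spectrum is simple. The defect of $\sin(ax)\sin(by)$ is $0$ or $1/(ab)$, and tends to zero.

Let $\alpha^2$ be rational. The numbers $3\alpha^2$ and $15\alpha^2$ are not both rational squares, so Lemma~\ref{lem:pell} applies with $k=1$ or $k=2$. For its solutions, the functions $u_{a,b}$ of Lemma~\ref{lem:limit} with $\ell=\sigma j$ are eigenfunctions. Since $j$ is odd, $\int_0^\pi\sin(jx)\,dx=2/j$. Lemmas~\ref{lem:limit} and~\ref{lem:log} now give, for $0<t\le\frac12$,
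\[
\lim\D(u_{a,b};Q)=\frac{16\,\sigma}{\pi^4j}\,t\log(1/t)+\mathcal O(t)\,.
\]
This is non-zero if we fix $t$ small enough.
\end{proof}

\section{Symmetry for most eigenvalues}\label{sec:most}

The next proposition is proved in Section~\ref{sec:sums}. Here and below, the terms of a sum of lattice points may be repeated.

\begin{prop}\label{prop:arith}
Let $\eta>0$.
\begin{enumerate}[\rm(i)]
\item There is an $L$ such that, for all $n\in\Sq$ outside a set of upper density at most $\eta$, every eigenfunction with eigenvalue $n$ satisfies $\|u\|_{2q}\le Lq\|u\|_2$ for all integers $q\ge1$.
\item For every $K$ there is an $A$ such that, for all $n\in\Sq$ outside a set of upper density at most $\eta$, every non-zero sum of at most $K$ points of $E_n$ has modulus at least $\sqrt n\,(\log n)^{-A}$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:moments}
Let $f$ be bounded and continuous on $\mathbb R$, and let $L,\epsilon>0$. There is a $K$ with the following property. If two probability measures $\mu,\nu$ have the same moments up to order $K$, and $\int t^{2q}\,d\mu\le(Lq)^{2q}$ for all $q\ge1$, then $|\int f\,d\mu-\int f\,d\nu|\le\epsilon$.
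\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\mu_K,\nu_K$ for all $K$. Each fixed moment stays bounded as $K\to\infty$. Along a subsequence, both measures therefore converge weakly, together with all their moments. The two limits have the same moments, and these satisfy Carleman's condition because $\sum_q(Lq)^{-1}=\infty$. So the limits coincide, which is a contradiction.
\end{proof}

We fix a Schwartz function $\chi\ge0$ on $\mathbb R^2$ with integral one, whose Fourier transform is supported in the unit disc, and we write $\chi_R(x)=R^2\chi(Rx)$.

\begin{proof}[Proof of Theorem~\ref{thm:torus}(a)]
Let $\delta$ be given by Lemma~\ref{lem:small}, and let $L$ be given by Proposition~\ref{prop:arith}(i) with $\eta=\epsilon$. Choose continuous functions $f_\pm$ with $-1\le f_-\le\sgn\le f_+\le1$, equal to $\sgn$ outside $[-\delta,\delta]$. Let $K$ be given by Lemma~\ref{lem:moments} for both of them, and then $A$ by Proposition~\ref{prop:arith}(ii), again with $\eta=\epsilon$. Finally, let $w_0$ be the uniform probability density on the unit disc, and choose $M$ so that $w=w_0*\chi_M$ satisfies $\|w-w_0\|_{L^1}\le\epsilon$.

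Let $n>e^M$ be outside the two exceptional sets, and let $u$ be a real eigenfunction with $\|u\|_2=1$. Let $B$ have center $x_0$ and radius $\rho\ge(\log n)^{A+1}/\sqrt n$. The probability density $w_B(x)=\rho^{-2}w((x-x_0)/\rho)$ has Fourier transform supported in the disc of radius $M/\rho<\sqrt n\,(\log n)^{-A}$. For $\ell\le K$, the only possible frequency of $u^\ell$ in this disc is zero. Thus
\[
\int_{\mathbb R^2}u^\ell\,w_B\,dx=\int_{\T^2}u^\ell\,d\mathfrak m\,,\quad \ell\le K\,.
\]
We apply Lemma~\ref{lem:moments} to the distributions of $u$ under $\mathfrak m$ and under $w_B\,dx$. Together with Lemmas~\ref{lem:flip} and~\ref{lem:small}, it gives
\[
\D(u;B)\le\int f_+(u)\,w_B\,dx+\epsilon\le\int_{\T^2}f_+(u)\,d\mathfrak m+2\epsilon\le4\epsilon\,.
\]
In the same way, $f_-$ gives $\D(u;B)\ge-4\epsilon$. So $\mathcal B(n,A+1)\le4\epsilon$ outside a set of upper density at most $2\epsilon$. Since $\epsilon$ is arbitrary, this proves part~(a).
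\end{proof}

\section{Optimality of the scale}\label{sec:optimal}

\subsection{Short sums of odd length}
The proof of the first lemma is the usual variance computation for the defect of a Gaussian field, as in~\cite{KWY}.

\begin{lemma}\label{lem:gauss}
For every odd $K$ there is a $c_K>0$ with the following property. If $\xi_1,\dots,\xi_K\in E_n$ and $|\xi_1+\dots+\xi_K|\le1/\rho$, then some real eigenfunction with eigenvalue $n$ satisfies $|\D(u;B)|\ge c_K$ for $B=\{|x|<\rho\}$.
\end{lemma}

\begin{proof}
Let $u=K^{-1/2}\sum_\ell\bigl(g_\ell\cos(\xi_\ell\cdot x)+g'_\ell\sin(\xi_\ell\cdot x)\bigr)$, with independent standard Gaussian coefficients. Its covariance is $\Gamma(x-x')$, where $\Gamma(x)=K^{-1}\sum_\ell\cos(\xi_\ell\cdot x)$. By Sheppard's formula, the expectation of $\D(u;B)^2$ is the mean of $\frac2\pi\arcsin\Gamma(x-x')$ over $B\times B$.

The Taylor series of $\arcsin$ converges uniformly on $[-1,1]$. It contains exactly the odd powers, with positive coefficients. The mean of $\Gamma(x-x')^j$ over $B\times B$ is
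\[
(2K)^{-j}\sum_\zeta\Bigl|\frac1{|B|}\int_Be^{i\zeta\cdot x}\,dx\Bigr|^2\ge0\,,
\]
where $\zeta$ runs over the $(2K)^j$ sums $\pm\xi_{\ell_1}\pm\dots\pm\xi_{\ell_j}$. For $j=K$, the term $\zeta=\xi_1+\dots+\xi_K$ contributes at least $(2K)^{-K}\cos^21$. So the expectation is bounded below by a positive constant depending only on $K$.
\end{proof}

We produce short sums by rotating the terms independently. The \emph{discrepancy} of a probability measure $\mu$ on the unit circle is the supremum of $\bigl|\mu(I)-|I|/2\pi\bigr|$ over all arcs $I$.

\begin{lemma}\label{lem:rotate}
Let $K\ge13$ be odd. There are $c,R_0>0$, depending only on $K$, with the following property. Let $\mu$ have discrepancy $\Delta$, let $R\ge R_0$, and assume $R^2\Delta^{K/2}\le1$. Then, for all $\theta$ in a subset of $(\mathbb R/2\pi\mathbb Z)^K$ of measure at least $c$, there are $z_1,\dots,z_K$ in the support of $\mu$ with
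\[
\bigl|e^{2i\theta_1}z_1+\dots+e^{2i\theta_K}z_K\bigr|\le R^{-1/2}\,.
\]
\end{lemma}

\begin{proof}
Let $\nu_\theta$ be the distribution of this sum when the $z_\ell$ are independent with distribution $\mu$, and put $Z(\theta)=\int\chi_R\,d\nu_\theta$. We write $\mathbf E$ for the mean over $\theta$.

The mean of $\nu_\theta$ is the distribution $p_K$ of a sum of $K$ independent uniform unit vectors. Its Fourier transform $J_0(|t|)^K$ is integrable, so $p_K$ is a bounded continuous density. Moreover $p_K(0)=\int p_{K-2}\,p_2>0$, since $p_2$ is positive almost everywhere in the disc of radius $2$, and this disc has positive $p_{K-2}$-measure. Hence $\mathbf EZ\ge p_K(0)/2$ for large $R$.

Next, we use $|J_0(s)|\le\min(1,s^{-1/2})$. The pairs with $|z-z'|\le|t|^{-1/3}$ have $\mu\times\mu$-measure at most $|t|^{-1/3}+\Delta$. Therefore
\[
\mathbf E|\widehat{\nu_\theta}(t)|^2=\Bigl(\iint J_0\bigl(|t|\,|z-z'|\bigr)\,d\mu\,d\mu\Bigr)^K\le\min\bigl(1,\,2|t|^{-1/3}+\Delta\bigr)^K.
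\]
Since $Z\le\int_{|t|\le R}|\widehat{\nu_\theta}|\,dt$ and $K/6>2$, Minkowski's inequality gives
\[
(\mathbf EZ^2)^{1/2}\le C_K\bigl(1+R^2\Delta^{K/2}\bigr)\le2C_K\,.
\]
By the Paley--Zygmund inequality, $Z\ge p_K(0)/4$ on a set of measure at least $c$. On the other hand, if $\nu_\theta$ has no mass in $|\zeta|\le R^{-1/2}$, then $Z(\theta)\le R^2\sup_{|x|\ge\sqrt R}\chi(x)$. For large $R$ this is less than $p_K(0)/4$.
\end{proof}

\subsection{Rotations by Gaussian primes}
Let $S(X)$ be the number of $n\in\Sq$ with $n\le X$. We use three classical results.
\begin{itemize}
\item (Landau) $S(X)\asymp X/\sqrt{\log 2X}$ for $X\ge1$.
\item (K\'atai--K\"ornyei~\cite{KK}, Erd\H os--Hall~\cite{EH}) There is a $\kappa>0$ such that, for all $m$ in a subset of $\Sq$ of density one, the uniform measure on $E_m/\sqrt m$ has discrepancy at most $(\log m)^{-\kappa}$.
\item (Kubilius~\cite{Ku}) Uniformly in the arc $I$, the number of Gaussian primes $\gamma$ with $|\gamma|^2\le P$ and $\arg\gamma\in I$ is $\frac2\pi|I|\operatorname{Li}(P)+\mathcal O\bigl(Pe^{-c\sqrt{\log P}}\bigr)$.
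\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:torus}(b)]
Fix an odd $K\ge13$ with $\kappa K/2>4A+8$. Below $X$ is large, and the constants depend only on $A$ and $K$. Put $R=(\log X)^{2A+4}$, and divide the circle into arcs of equal length $h\asymp(\log X)^{-A-2}$. This divides $(\mathbb R/2\pi\mathbb Z)^K$ into boxes.

Choose powers of two $P_1,\dots,P_K$ in $[X^{1/(4K)},X^{1/(2K)}]$, and put $X'=X/\prod_\ell(2P_\ell)$. At least $S(X')/2$ elements $m$ of $\Sq$ lie in $[X^{1/4},X']$ and satisfy the discrepancy bound above. For each of them Lemma~\ref{lem:rotate} applies, and the set that it provides meets $\gg h^{-K}$ boxes. By the theorem of Kubilius there are $\gg\prod_\ell(P_\ell/\log X)$ tuples of Gaussian primes with $P_\ell<|\gamma_\ell|^2\le2P_\ell$ and with $(\arg\gamma_1,\dots,\arg\gamma_K)$ in one of these boxes.

For such a tuple there are $\beta_1,\dots,\beta_K\in E_m$ with
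\[
\Bigl|\sum_\ell\frac{\gamma_\ell}{\bar\gamma_\ell}\,\beta_\ell\Bigr|\le\sqrt m\,\bigl(R^{-1/2}+2Kh\bigr)\le\sqrt m\,(\log X)^{-A}.
\]
Put $n=m\prod_\ell|\gamma_\ell|^2\le X$. Multiplying by $\bar\gamma_1\cdots\bar\gamma_K$, we obtain $K$ points of $E_n$ whose sum has modulus at most $\sqrt n\,(\log n)^{-A}$. By Lemma~\ref{lem:gauss}, $\mathcal B(n,A)\ge c_K$.

By Landau's theorem, each choice of $(P_1,\dots,P_K)$ gives $\gg S(X)(\log X)^{-K}$ tuples $(m,\gamma_1,\dots,\gamma_K)$. There are $\gg(\log X)^K$ choices, so we have $\gg S(X)$ tuples in all. An integer $n\le X$ is divisible by at most $4K$ different norms of Gaussian primes larger than $X^{1/(4K)}$, and each norm belongs to at most eight primes. Thus $n$ arises from at most $(32K)^K$ tuples, and we have found $\gg S(X)$ different values of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $\mathcal B(n,A)$ is non-increasing in $A$. If $\psi$ is bounded, Theorem~\ref{thm:torus}(b) excludes convergence to zero along a set of density one. If $\psi\to\infty$, part~(a) shows that $\{n:\mathcal B(n,\psi(n))>\epsilon\}$ has density zero for each $\epsilon>0$, and the usual diagonal argument gives the required set.

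A Dirichlet eigenfunction of $Q$ extends to an eigenfunction on $\T^2$. Choose $\psi\to\infty$ so slowly that $\rho=(\log n)^{\psi(n)}/\sqrt n$ tends to zero. The last assertion then follows from
\[
\int_Q\sgn u=\int_Q\D\bigl(u;B(x,\rho)\bigr)\,dx+\mathcal O(\rho)\,.\qedhere
\]
\end{proof}

\section{Sums of lattice points on a circle}\label{sec:sums}

It remains to prove Proposition~\ref{prop:arith}. We remove the prime factors of $n$ one at a time, following Bombieri and Bourgain~\cite{BB}. Lower bounds for non-zero sums were obtained by Benatar, Marinucci and Wigman~\cite{BMW}, and with a logarithmic loss, as in~(ii), by Sartori~\cite{Sa}. We give a proof that covers sums of odd length and also yields~(i).

\subsection{Resonant primes}
We call a positive integer \emph{split} if all its prime factors are congruent to $1$ modulo $4$. For $n\in\Sq$, let $n_y$ be the largest split divisor of $n$ with no prime factor above $y$, and let $n_\infty$ be the largest split divisor. Put $r(n)=\#E_n$, and for each split prime $p$ fix $\gamma_p\in E_p$. Unique factorization in $\mathbb Z[i]$ gives the following facts.
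\begin{itemize}
\item $E_n=gE_{n_\infty}$ for some $g\in\mathbb Z[i]$.
\item If $m$ is split, then $r(m)$ is four times the number of divisors of $m$.
\item If $m,m'$ are split and coprime, then $E_{mm'}$ is a disjoint union of $r(m)/4$ sets $\beta E_{m'}$ with $\beta\in E_m$. In particular, $E_{pm}=\gamma_pE_m\cup\bar\gamma_pE_m$ if $p\nmid m$.
\end{itemize}

Let $\Prob$ be the uniform probability on $\Sq\cap[1,X]$. For split $d$ we have $\Prob(d\mid n)=S(X/d)/S(X)$. By Landau's theorem,
\begin{equation}\label{eq:div}
\Prob(d\mid n)\le\frac Cd\quad\text{if }d\le\sqrt X\,,\qquad
\Prob(d\mid n)\le\frac{C\log2d}d\quad\text{always}.
\end{equation}
In this section $C$ denotes absolute constants, while $L_1,L_2,\dots$ depend only on $\eta$. Since $\eta$ is arbitrary, it is enough to bound the exceptional probabilities by $C\eta+o(1)$ as $X\to\infty$.

\begin{lemma}\label{lem:tame}
There is an $L_1$ such that, with probability at least $1-\eta$,
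\begin{equation}\label{eq:tame}
r(n_y)\le L_1(\log y)^{3/4}\quad\text{for all }y\ge2\,.
\end{equation}
\end{lemma}

\begin{proof}
At least half of the divisors of $n_y$ are at most $\sqrt X$. By~\eqref{eq:div} and Mertens' theorem for progressions, the mean of $r(n_y)$ is at most
\[
C\prod_{p\le y,\ p\text{ split}}(1-1/p)^{-1}\le C(\log y)^{1/2}.
\]
For $y_j=\exp(2^j)$, Markov's inequality gives $\Prob\bigl(r(n_{y_j})>L\,2^{3j/4}\bigr)\le CL^{-1}2^{-j/4}$. We take $L$ large, sum over $j\ge0$, and use that $r(n_y)$ is non-decreasing in $y$.
\end{proof}

Let $\Sigma_K(m)$ be the set of sums of at most $K$ points of $E_m$. We call a split prime $p\mid n$ \emph{$(K,\delta)$-resonant} if there are non-zero $U,V\in\Sigma_K(n_{p-1})$ with
\begin{equation}\label{eq:res}
|\gamma_pU+\bar\gamma_pV|\le\delta\sqrt p\,|V|\,.
\end{equation}

\begin{lemma}\label{lem:res}
Let $K\ge1$, $P\ge2$ and $0\le\delta\le\frac12$. The probability that $n$ satisfies~\eqref{eq:tame} and has a $(K,\delta)$-resonant prime in $(P,2P]$ is at most
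\[
(\delta+P^{-1/2})(L_2\log P)^{2K+2}.
\]
\end{lemma}

\begin{proof}
We fix the value $m$ of $n_{p-1}$. It is split, has no prime factor above $2P$, and satisfies $r(m)\le L_1\log2P$. There are at most $(r(m)+1)^{2K}$ pairs $(U,V)$. For each pair, \eqref{eq:res} says that $|1+\gamma_pU/(\bar\gamma_pV)|\le\delta$. This confines $\gamma_p$ to two sectors of opening at most $C\delta$ and radius $\sqrt{2P}$, which contain at most $C(\delta P+\sqrt P)$ lattice points.

For each of the resulting primes, $\Prob(mp\mid n)\le C\log(4mP)/(mP)$ by~\eqref{eq:div}. Finally, Mertens' estimates show that the sum of $\log(4mP)/m$ over all $m$ with no prime factor above $2P$ is at most $C(\log P)^2$.
\end{proof}

\subsection{The moment bound}

\begin{proof}[Proof of Proposition~\ref{prop:arith}(i)]
Put $W_K=\exp(L_3K^{4/3})$ with $L_3\ge1$. If $P\ge W_K$, then $K\le(\log P)^{3/4}$ and $\log P\ge L_3$. For large $L_3$, the bound in Lemma~\ref{lem:res} with $\delta=0$ is then at most $P^{-1/4}$. Its sum over all $K\ge1$ and $P=2^jW_K$, $j\ge0$, tends to zero as $L_3\to\infty$. By~\eqref{eq:div}, so does the probability that $p^2\mid n$ for some split prime $p>W_1$. We can thus fix $L_3$ so that, with probability at least $1-2\eta$, the bound~\eqref{eq:tame} holds, no split prime above $W_1$ divides $n$ twice, and for every $K$ no prime above $W_K$ is $(K,0)$-resonant.

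Take such an $n$, and put $K=2q$ and $W=W_K$. We claim that, for every $z\ge W$, any $K$ or fewer points of $E_{n_z/n_W}$ with sum zero can be grouped in pairs $\{\xi,-\xi\}$. This is clear for $E_1=\{\pm1,\pm i\}$, and we argue by induction over the split primes $p>W$ dividing $n$. A vanishing sum from $E_{n_p/n_W}$ has the form $\gamma_pU+\bar\gamma_pV$, where $U$ and $V$ are sums from $E_{n_{p-1}/n_W}$. For $\beta\in E_{n_W}$ we have $\beta U,\beta V\in\Sigma_K(n_{p-1})$. Since $p$ is not resonant, one of $U,V$ is zero, and then so is the other. The induction hypothesis applies to both, which proves the claim.

Now $E_n$ is a disjoint union of $r(n_W)/4$ sets $g\beta E_{n_\infty/n_W}$. Each of them is symmetric and has the pairing property. Let $f=\sum c_\xi e^{i\xi\cdot x}$ have its frequencies in one of them, and put $d_\xi=\max(|c_\xi|,|c_{-\xi}|)$. There are at most $(2q)^q$ ways to pair $2q$ indices, so
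\[
\|f\|_{2q}^{2q}\le\sum_{\xi_1+\dots+\xi_{2q}=0}d_{\xi_1}\cdots d_{\xi_{2q}}\le(2q)^q\Bigl(\sum_\xi d_\xi^2\Bigr)^q\le(4q)^q\|f\|_2^{2q}.
\]
By the triangle and Cauchy--Schwarz inequalities, $\|u\|_{2q}\le\sqrt{q\,r(n_W)}\,\|u\|_2$. Since $r(n_W)\le2L_1L_3^{3/4}q$ by~\eqref{eq:tame}, the result follows.
\end{proof}

\subsection{Non-zero sums}

\begin{proof}[Proof of Proposition~\ref{prop:arith}(ii)]
Put $\delta=(\log X)^{-2K-4}$ and $y=\delta^{-2}$. We sum the bound of Lemma~\ref{lem:res} over the $\mathcal O(\log X)$ values $P=2^jy\le X$, and the total is $o(1)$. So, with probability at least $1-\eta-o(1)$, no split prime above $y$ is $(K,\delta)$-resonant or divides $n$ twice. For large $X$, the mean of $\log n_y$ is
\[
\sum_{p\le y,\ p\text{ split}}\ \sum_{j\ge1}\Prob(p^j\mid n)\log p\le C\log y\,,
\]
where we used the first bound in~\eqref{eq:div} for $j=1$ and the second for $j\ge2$. Excluding a further probability $\eta+o(1)$, we may assume that $n_y\le y^{C/\eta}$ and $n\ge\sqrt X$.

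We claim that, for $z\ge y$, every non-zero sum $\zeta$ of $\ell\le K$ points of $E_{n_z}$ satisfies
\[
|\zeta|\ge\delta^{\ell-1}\sqrt{n_z/n_y}\,.
\]
For $z=y$ this holds because $|\zeta|\ge1$. For the step at a split prime $p>y$ dividing $n$, write $\zeta=\gamma_pU+\bar\gamma_pV$, where $U$ and $V$ are sums from $E_{n_{p-1}}$ with $\ell$ terms in total. If one of them is zero, we apply the induction hypothesis to the other. Otherwise $V$ has at most $\ell-1$ terms, and $|\zeta|>\delta\sqrt p\,|V|$ because $p$ is not resonant. This proves the claim.

Since $E_n=gE_{n_\infty}$, every non-zero element of $\Sigma_K(n)$ has modulus at least $\delta^K\sqrt{n/n_y}$. Both $1/\delta$ and $n_y$ are bounded by powers of $\log X$ with exponents depending only on $K$ and $\eta$, and $\log X\le2\log n$. This gives the required bound.
\end{proof}

\end{document}
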